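\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof That Singularities Almost Always Scatter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cakoni and Vogelius showed that a Lipschitz inhomogeneity which does not scatter an incident wave has a regular boundary wherever the refractive index is regular and neither the contrast nor the wave vanishes. We give a short proof of their theorem, in both its analytic and its H\"older form. The proof quotes no free boundary theorem, and it uses no harmonic measure, monotonicity formula, boundary Harnack inequality or classification of global solutions. Continuity of the second derivatives up to the boundary follows from one second difference estimate, rescaling and the maximum principle. The partial Legendre transform then leads to a Dirichlet problem on a flat boundary.
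\end{abstract}

\noindent{\bf Key words:} non-scattering, inhomogeneous media, free boundary, maximum principle.\\
\noindent{\bf AMS subject classifications:} 35R35, 35P25, 35J25, 35R30

\section{Introduction}

Can a penetrable object leave an incoming wave undisturbed? A spherically symmetric one can, for suitable waves and frequencies \cite{CK}. Cakoni and Vogelius \cite{CV} proved that, under a natural non-vanishing condition, such invisibility forces the boundary of the object to be regular. The purpose of this paper is to prove their result by simple means. We begin with the scattering problem.

Let $D\subset\R^m$, $m=2,3$, be a bounded domain with Lipschitz boundary, and let $n\in L^\infty(D)$ be its real, positive refractive index. Put $q=n$ in $D$ and $q=1$ elsewhere. An incident wave with wave number $k>0$ is a solution $v$ of $\Delta v+k^2v=0$ in a neighborhood of $\overline D$; it is real analytic there. The scattered field is the outgoing solution $u\in H^2_{loc}(\R^m)$ of $\Delta u+k^2qu=k^2(1-q)v$. We say that $v$ is \emph{not scattered} if $u=0$ outside $\overline D$. When the exterior of $D$ is connected, Rellich's lemma makes this equivalent to the vanishing of the far field pattern \cite{CK}. Thus $v$ is not scattered exactly when the problem
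\begin{equation}\label{nsp}
\Delta u+k^2nu=k^2(1-n)v\quad\mbox{in } D,\qquad u\in H^2_0(D),
\end{equation}
has a solution.

Corners and edges were shown to scatter in \cite{BPS} and \cite{EH}, among other works. The proof in \cite{CV} for general Lipschitz boundaries, reviewed in \cite{CV2}, follows the work of Williams \cite{W} on the Pompeiu problem. It bounds the second derivatives of $u$ by estimating singular surface integrals. It then finds the sign of the solution with the help of non-tangential limits and Dahlberg's theorem on harmonic measure. These two steps verify the hypotheses of Caffarelli's free boundary theorem \cite{C77}, after which the theorem of Kinderlehrer and Nirenberg \cite{KN} applies.

Salo and Shahgholian \cite{SS} obtained a more general result, without the Lipschitz assumption, from the regularity theorem for the no-sign obstacle problem \cite{ALS}. That theorem relies on optimal $C^{1,1}$ estimates, on the classification of global solutions \cite{CKS}, and on the regularity theory of the classical obstacle problem. For Lipschitz boundaries, a compactness proof of the $C^{1,1}$ estimate is given in \cite{SS2}. The scheme described in the recent survey \cite{KSS} continues from this estimate through non-degeneracy, a Weiss monotonicity formula and the classification of homogeneous solutions, and then needs a further passage from blow-ups to local regularity.

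Our argument is shorter because it exploits the graph property directly. Let $w$ be a suitably normalized real part of $u$, and let $D$ lie locally above a graph in the direction $x_m$. There are three observations.
\begin{enumerate}
\item At a point of $D$, the gradient $\nabla w$ equals a vertical second difference of $\nabla w$ whose other two nodes lie outside $D$. This gives the growth bound needed for rescaling.
\item If we rescale along a sequence on which $\p_m^2w$ tends to its lower limit, the limit function is an explicit parabola on each vertical half-line. This forces the lower limit to be positive.
\item A single blow-up at a boundary point determines both the lower and the upper limit of $\p_iw/\p_mw$ at that point. The two are therefore equal.
\end{enumerate}
It follows at once that $w$ is $C^2$ up to the boundary.

The individual devices have a history. The second difference estimate is the classical Zygmund bound for the gradient of a volume potential. Comparing interior and exterior points on a vertical line, and aiming at the sign of $\p_m^2w$, are ideas of \cite{W}, used also in \cite{CV}. Rescaling along a minimizing sequence is how Caffarelli proves that nonnegative global solutions of the obstacle problem are convex; here the graph property replaces the sign assumption. The barrier in Proposition \ref{ratio} is the one he uses for directional monotonicity. For both, see \cite{C98,PSU}. The quotients $\p_iw/\p_mw$ were studied by Athanasopoulos and Caffarelli \cite{AC} by means of the boundary Harnack inequality. The final change of variables is that of Kinderlehrer and Nirenberg \cite{KN}, and we carry it out in full. Our contribution is the combination 1--3, which replaces both the preparatory analysis in \cite{CV} and the appeal to \cite{C77}.

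\section{Statement of the main results}

We call $n$ real analytic, or of class $C^{\ell,\mu}$, \emph{near} $x_0\in\p D$ if, for some ball $B$ centered at $x_0$, it agrees on $D\cap B$ with a function of that class on $B$. For analytic functions this is the usual meaning of regularity up to the boundary. For H\"older classes it agrees with the intrinsic definition by Whitney's extension theorem, since $\p D$ is Lipschitz. In both theorems $D$, $n$, $k$ and $v$ are as in the introduction.

\begin{theorem}\label{main1}
Suppose that $n$ is real analytic near $x_0\in\p D$ and that $(n(x_0)-1)v(x_0)\ne0$. If there is no neighborhood of $x_0$ in which $\p D$ is real analytic, then $v$ is scattered, that is, (\ref{nsp}) has no solution.
\end{theorem}

\begin{theorem}\label{main2}
Let $\ell\ge1$ be an integer and let $0<\mu<1$. Suppose that $n$ is of class $C^{\ell,\mu}$ near $x_0\in\p D$ and that $(n(x_0)-1)v(x_0)\ne0$. If there is no neighborhood of $x_0$ in which $\p D$ is of class $C^{\ell+1,\mu}$, then $v$ is scattered, that is, (\ref{nsp}) has no solution.
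\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{CV}, in local form. The second is stated there with the extra hypothesis $n\in C^{1,1}$. We do not need it, in agreement with \cite{SS}.
\end{remark}

\section{A free boundary regularity result}\label{fb}

Write $x=(x',x_m)$, let $e_m$ be the last coordinate vector, and let $B_r=B_r(0)$. After a rigid motion we may assume that $x_0=0$ and
$$
D\cap B_R=\{x\in B_R:\ x_m>\varphi(x')\},
$$
where $\varphi:\R^{m-1}\to\R$ is Lipschitz and $\varphi(0)=0$. Both main theorems follow from the next statement, which we prove in Sections \ref{pot} and \ref{proof}.

\begin{theorem}\label{local}
Let $a,b\in C^{\ell,\mu}(B_R)$ be real valued, with $\ell\ge1$, $0<\mu<1$ and $b(0)\ne0$. Suppose that a real valued $w\in H^2(B_R)$ satisfies
\begin{equation}\label{fbp}
\Delta w=(b-aw)\chi_D\quad\mbox{in }B_R,\qquad w=0\quad\mbox{in }B_R\setminus D.
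\end{equation}
Then $\varphi$ is of class $C^{\ell+1,\mu}$ near $0$. If $a$ and $b$ are real analytic, then so is $\varphi$ near $0$.
\end{theorem}

We shall use the maximum principle and the usual interior estimates for the Laplacian \cite{GT}: a bound on a function and on its Laplacian gives an interior $C^{1,\alpha}$ bound, and an additional $C^\alpha$ bound on the Laplacian gives an interior $C^{2,\alpha}$ bound, for $0<\alpha<1$. The only other result we quote is the classical regularity theorem for the Dirichlet problem on a fixed, flat boundary. See \cite[Section 11]{ADN} for the H\"older case and \cite{M} for the analytic case.

\begin{theorem}\label{flat}
Let $H=\{y:|y|\le s,\ y_m\ge0\}$, and let $g\in C^2(H)$ satisfy
$$
F(y,g,\nabla g,\nabla^2g)=0\quad\mbox{in }H,\qquad g=0\quad\mbox{on }H\cap\{y_m=0\}.
$$
Assume that $F$ is of class $C^{\ell,\mu}$, with $\ell\ge1$ and $0<\mu<1$, on an open set containing the values of $(y,g,\nabla g,\nabla^2g)$, and that the linearization of the equation at $g$ is elliptic. Then $g$ is of class $C^{\ell+2,\mu}$ near $0$, up to $\{y_m=0\}$. If $F$ is real analytic, then so is $g$ near $0$, up to $\{y_m=0\}$.
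\end{theorem}

From now on $w$ is as in Theorem \ref{local}. Since $m\le3$, the function $w$ is bounded. Hence $\Delta w$ is bounded and $w\in C^1(B_R)$. It follows that $f:=b-aw$ belongs to $C^1(B_R)$ and that $w\in C^2(D\cap B_R)$. After dividing $w$ and $b$ by $b(0)$ we have
\begin{equation}\label{model}
\Delta w=f\chi_D\ \mbox{ in }B_R,\qquad w=|\nabla w|=0\ \mbox{ in }B_R\setminus D,\qquad f(0)=1.
\end{equation}

\section{A gradient bound from the volume potential}\label{pot}

Let $d(x)=(x_m-\varphi(x'))_+$ be the height of $x$ above the boundary.

\begin{lemma}\label{growth}
There is a constant $C$ such that $|\nabla w|\le C\,d$ near $0$.
\end{lemma}

\begin{proof}
Take $\xi\in C_c^\infty(B_R)$ equal to $1$ on $B_{R/2}$. The function $\xi w$ is the volume potential of $\psi=\Delta(\xi w)$, which is bounded and compactly supported. Thus $\nabla(\xi w)=K*\psi$, where $K(y)=y/(|\p B_1|\,|y|^m)$.

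Let $x\in D$ be close to $0$ and put $t=d(x)$. The points $x-te_m$ and $x-2te_m$ lie in $B_{R/2}\setminus D$, where $\nabla w=0$. Since $K$ is homogeneous of degree $1-m$,
\begin{align*}
|\nabla w(x)|&=|\nabla w(x)-2\nabla w(x-te_m)+\nabla w(x-2te_m)|\\
&\le t\,\|\psi\|_\infty\int_{\R^m}|K(y)-2K(y-e_m)+K(y-2e_m)|\,dy .
\end{align*}
The integral is finite, because $K$ is locally integrable and its second difference is $O(|y|^{-m-1})$ at infinity.
\end{proof}

This bound allows us to rescale. Given points $z_j\in\p D$ with $z_j\to0$, and positive numbers $r_j\to0$, put
$$
w_j(x)=\frac{w(z_j+r_jx)}{r_j^2},\qquad f_j(x)=f(z_j+r_jx),\qquad
\varphi_j(x')=\frac{\varphi(z_j'+r_jx')-\varphi(z_j')}{r_j},
$$
and $\Omega_j=\{x_m>\varphi_j(x')\}$. On any fixed ball we have $\Delta w_j=f_j\chi_{\Omega_j}$ for large $j$, and $f_j\to1$ in $C^1$.

\begin{lemma}\label{compact}
Along a subsequence, $\varphi_j$ converges locally uniformly to a Lipschitz function $\varphi_\infty$ with $\varphi_\infty(0)=0$, and $w_j$ converges to a function $W$ in $C^1_{loc}(\R^m)$ and in $C^2_{loc}(\Omega)$, where $\Omega=\{x_m>\varphi_\infty(x')\}$. Moreover,
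\begin{equation}\label{global}
\Delta W=\chi_\Omega\ \mbox{ in }\R^m,\qquad W=|\nabla W|=0\ \mbox{ in }\R^m\setminus\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The $\varphi_j$ vanish at $0$ and have a common Lipschitz constant. On any fixed ball, Lemma \ref{growth} gives $|\nabla w_j|\le C(x_m-\varphi_j(x'))_+$ for large $j$, and hence $|w_j|\le C(x_m-\varphi_j(x'))_+^2$. By the interior estimates, the $w_j$ are bounded in $C^{1,\alpha}$ on compact subsets of $\R^m$. Once a subsequence with $\varphi_j\to\varphi_\infty$ has been chosen, they are also bounded in $C^{2,\alpha}$ on compact subsets of $\Omega$. The Arzel\`a--Ascoli theorem gives $W$. Finally, (\ref{global}) follows from the two bounds above and from $\chi_{\Omega_j}\to\chi_\Omega$ almost everywhere.
\end{proof}

We call any such $W$ a \emph{blow-up}. The set $\Omega$ is connected and contains $e_m$, and all derivatives of $W$ are harmonic in $\Omega$. For fixed $x\in\Omega$, the points $z_j+r_jx$ lie in $D$ for large $j$ and tend to $0$.

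Given points $x_j\in D$ with $x_j\to0$, we may choose $z_j=(x_j',\varphi(x_j'))$ and $r_j=d(x_j)$, so that $x_j=z_j+r_je_m$. We then speak of a blow-up \emph{along} $(x_j)$. On the corresponding subsequence,
\begin{equation}\label{along}
\nabla^2w(x_j)=\nabla^2w_j(e_m)\longrightarrow\nabla^2W(e_m).
\end{equation}

\section{Proof of the main results}\label{proof}

In this section all limits as $x\to0$ are taken within $D$. We first show that $w$ is strictly convex in the vertical direction.

\begin{proposition}\label{convex}
The number $\lambda=\liminf_{x\to0}\p_m^2w(x)$ is positive.
\end{proposition}

\begin{proof}
Choose $x_j\to0$ with $\p_m^2w(x_j)\to\lambda$, and let $W$ be a blow-up along $(x_j)$. By (\ref{along}), $\lambda=\p_m^2W(e_m)$; in particular $\lambda$ is finite. At every $x\in\Omega$,
$$
\p_m^2W(x)=\lim_{j\to\infty}(\p_m^2w)(z_j+r_jx)\ge\lambda .
$$
So the harmonic function $\p_m^2W$ attains its minimum in $\Omega$, and it is identically $\lambda$ there. Integrating twice upward from $\p\Omega$, where $W=\p_mW=0$, we find
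$$
W(x)=\frac\lambda2\,\bigl(x_m-\varphi_\infty(x')\bigr)_+^2\qquad\mbox{in }\R^m.
$$
If $\lambda\le0$, then $W$ attains its maximum at the origin. Being subharmonic in $\R^m$, it is then constant, which contradicts $\Delta W=\chi_\Omega$.
\end{proof}

Thus $\p_m^2w\ge c>0$ in $D$ near $0$. Vertical integration and Lemma \ref{growth} give
\begin{equation}\label{sign}
\p_mw\ge c\,d,\qquad w>0,\qquad |\nabla w|\le (C/c)\,\p_mw\qquad\mbox{in $D$ near $0$}.
\end{equation}
The first inequality is preserved by rescaling, so every blow-up has $\p_mW>0$ in $\Omega$. Next we show that the direction of $\nabla w$ converges.

\begin{proposition}\label{ratio}
The limit $p=\lim_{x\to0}\nabla w(x)/\p_mw(x)$ exists.
\end{proposition}

\begin{proof}
Fix one blow-up $W$ with centers $z_j=0$. For $e\in\R^m$ let $\beta(e)=\liminf_{x\to0}\p_ew/\p_mw$, where $\p_e=e\cdot\nabla$. This number is finite by (\ref{sign}). We claim that
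\begin{equation}\label{claim}
\p_eW=\beta(e)\,\p_mW\qquad\mbox{in }\Omega .
\end{equation}
Applied to $e$ and $-e$, the claim gives $\beta(e)=-\beta(-e)=\limsup_{x\to0}\p_ew/\p_mw$, which proves the proposition.

Put $\tau=e-\beta(e)e_m$. By the definition of $\beta(e)$, the harmonic function $\p_\tau W$ is nonnegative in $\Omega$. Suppose that (\ref{claim}) fails. Then $\p_\tau W>0$ throughout $\Omega$. The set $\overline{B_2}\cap\{W\ge\frac1{4m}\}$ is a compact subset of $\Omega$, so $M\p_\tau W\ge W$ on it for some $M>0$. Since $\p_\tau W\ge0$ everywhere,
$$
M\p_\tau W-W>-\frac1{4m}\qquad\mbox{on }\overline{B_2}.
$$
This strict inequality persists if $\tau$ is replaced by $\sigma=\tau-\delta e_m$ with $\delta>0$ small. Fix such a $\delta$, and then fix $j$ so large that
\begin{equation}\label{almost}
M\p_\sigma w_j-w_j>-\frac1{4m},\qquad M\p_\sigma f_j-f_j\le-\frac12,\qquad w_j\ge0\qquad\mbox{on }\overline{B_2}.
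\end{equation}
For $y\in\Omega_j\cap B_1$ consider the continuous function
$$
h(x)=M\p_\sigma w_j(x)-w_j(x)+\frac{|x-y|^2}{4m}.
$$
In $\Omega_j\cap B_1(y)$ it is superharmonic, since its distributional Laplacian is $M\p_\sigma f_j-f_j+\frac12\le0$. It is nonnegative on the boundary of this set: on $\p\Omega_j$ because $w_j$ and $\nabla w_j$ vanish there, and on $\p B_1(y)$ by (\ref{almost}). Hence $h(y)\ge0$, that is, $M\p_\sigma w_j(y)\ge w_j(y)\ge0$. As $y$ was arbitrary,
$$
\p_ew\ge(\beta(e)+\delta)\,\p_mw\qquad\mbox{in }D\cap B_{r_j}.
$$
This contradicts the definition of $\beta(e)$, and (\ref{claim}) follows.
\end{proof}

Note that $p_m=1$, so $p\ne0$. The vector $p$ determines the limit of the whole Hessian.

\begin{proposition}\label{hessian}
We have $\lim_{x\to0}\nabla^2w(x)=p\otimes p/|p|^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{ratio}, every blow-up, whatever its centers, satisfies $\nabla W=(\p_mW)\,p$ in $\Omega$. Therefore
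$$
\p_i\p_lW=p_l\,\p_m\p_iW=p_ip_l\,\p_m^2W,\qquad 1\le i,l\le m.
$$
Taking the trace gives $|p|^2\p_m^2W=1$, so $\nabla^2W=p\otimes p/|p|^2$ in $\Omega$. By (\ref{along}), every sequence $x_j\to0$ in $D$ has a subsequence on which $\nabla^2w(x_j)$ tends to this matrix.
\end{proof}

It remains to flatten the boundary as in \cite{KN}.

\begin{proof}[Proof of Theorem \ref{local}]
At each $z\in\p D$ close to $0$ we have $f(z)\ne0$. Proposition \ref{hessian} therefore applies at $z$, after a translation and division by $f(z)$. So $\nabla^2w$ has a limit at all these points, and it extends continuously from $D$ to $\overline D$ near $0$. Choose $\rho>0$ such that this extension is continuous, with $\p_m^2w\ge c>0$, on the compact set
$$
N=\{x:\ |x'|\le\rho,\ 0\le x_m-\varphi(x')\le\rho\}.
$$
On each vertical segment of $N$, the function $\p_mw$ increases strictly from $0$ to at least $c\rho$. Hence
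$$
y=T(x)=(x',\p_mw(x))
$$
is a homeomorphism of $N$ onto a set containing a half ball $H=\{|y|\le s,\ y_m\ge0\}$, with $s<\min(\rho,c\rho)$. We have $T^{-1}(y',0)=(y',\varphi(y'))$, and $T^{-1}$ is $C^1$ in the interior of $H$ by the inverse function theorem. Define
$$
g(y)=x_my_m-w(x),\qquad x=T^{-1}(y),\quad y\in H.
$$
For the rest of this proof, subscripts on $g$ and $w$ denote derivatives in $y$ and $x$ respectively, and $i,l<m$. Since $dg=x_m\,dy_m-\sum_iw_i\,dy_i$, we have $g_m=x_m$ and $g_i=-w_i$. Differentiating once more, with the help of $y_m=w_m(y',x_m)$, we get
$$
g_{mm}=\frac1{w_{mm}},\qquad g_{im}=-\frac{w_{im}}{w_{mm}},\qquad g_{il}=-w_{il}+\frac{w_{im}w_{lm}}{w_{mm}} .
$$
All these expressions are continuous on $H$. Thus $g\in C^2(H)$, $g_{mm}>0$, and
\begin{equation}\label{trace}
g(y',0)=0,\qquad g_m(y',0)=\varphi(y').
\end{equation}
The equation $\Delta w=b-aw$ becomes
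$$
\sum_{i<m}g_{ii}-\frac{1+\sum_{i<m}g_{im}^2}{g_{mm}}+b(y',g_m)-a(y',g_m)\,(y_mg_m-g)=0 .
$$
As a function of $(y,g,\nabla g,\nabla^2g)$, the left side has the regularity of $a$ and $b$. Its linearization is elliptic, because the quadratic form of its second order part is
$$
\sum_{i<m}\Bigl(\zeta_i-\frac{g_{im}}{g_{mm}}\,\zeta_m\Bigr)^2+\frac{\zeta_m^2}{g_{mm}^2}>0\qquad\mbox{for }\zeta\in\R^m\setminus\{0\}.
$$
By Theorem \ref{flat}, $g$ is of class $C^{\ell+2,\mu}$ near $0$ up to $\{y_m=0\}$, and it is real analytic there if $a$ and $b$ are. The assertions about $\varphi$ now follow from (\ref{trace}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Suppose that $u$ solves (\ref{nsp}), and use the coordinates of Section \ref{fb}. Dividing $u$ and $v$ by $v(0)$, we may assume that $v(0)=1$. Since $u\in H_0^2(D)$, the extension $w$ of $\Re u$ by zero belongs to $H^2(\R^m)$. Since $n$ is real, $w$ satisfies (\ref{fbp}) for small $R$, with
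$$
a=k^2n,\qquad b=k^2(1-n)\,\Re v ,
$$
where $n$ stands for its regular extension to $B_R$. These functions have the regularity of $n$, and $b(0)=k^2(1-n(0))\ne0$. By Theorem \ref{local}, $\p D$ is real analytic near $x_0$ in the setting of Theorem \ref{main1}, and of class $C^{\ell+1,\mu}$ near $x_0$ in the setting of Theorem \ref{main2}. In each case this contradicts the hypothesis.
\end{proof}

\section{Remarks on eigenfunctions and non-radiating sources}

The last proof uses only the regularity of $v$ near $x_0$ and the condition $v(x_0)\ne0$. It therefore applies when $v\in L^2(D)$ is part of a transmission eigenfunction, provided $v$ is as regular as $n$ near $x_0$. This gives Corollary 5.1 of \cite{CV}.

Sources are handled in the same way. Suppose that $u\in H^2_{loc}(\R^m)$ solves $\Delta u+k^2u=S\chi_D$ and vanishes outside $\overline D$, and that $S$ is of class $C^{\ell,\mu}$ near $x_0\in\p D$ with $S(x_0)\ne0$. Apply Theorem \ref{local} with $w=\Re(u/S(x_0))$, $a=k^2$ and $b=\Re(S/S(x_0))$. It shows that $\p D$ is of class $C^{\ell+1,\mu}$ near $x_0$, and real analytic there if $S$ is. These are the conclusions of Section 7 of \cite{CV}.

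\end{document}
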